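\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Kt}{\tilde K}
\newcommand{\kt}{\tilde\kappa}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf When a Luttinger liquid survives interchain hopping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center} ABSTRACT \end{center}

The two-chain phase diagram of V.~M.~Yakovenko, JETP Lett.\ {\bf 56}, 510 (1992), is extended to arrays of identical spinless chains with arbitrary density and current forward scattering, and to hopping processes of all orders. The best attainable value of the lowest scaling dimension is found exactly. A stable Luttinger liquid can be arranged if and only if the ratio of the largest to the smallest Luttinger parameter of the transverse modes is allowed to exceed $5+2\sqrt6$, so no soft mode is needed. For a density-density interaction of range $R$, the threshold is higher by an amount of exact order $R^{-1/3}$. Two to nine equivalent chains are always unstable, whereas an explicit ring of 29 chains becomes stable precisely at $K=2+\sqrt3$.

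\bigskip\bigskip

In Ref.\ \cite{Y}, renormalization group (RG) equations were obtained for two chains coupled by single-electron hopping (SEH). They include the electron-electron (EEPH) and electron-hole (EHPH) pair hoppings that SEH generates \cite{BY,BC}. The three processes have the scaling dimensions $(K+\Kt)/2$, $2\Kt$, and $2K$, where $K$ is the Luttinger parameter and $\Kt=1/K$. SEH is irrelevant outside the interval $2-\sqrt3\le K\le2+\sqrt3$, but there one of the pair hoppings is relevant. The Luttinger liquid (LL) is therefore destroyed at zero temperature. This argument depends on the relation $K\Kt=1$, which fails when many chains interact by forward scattering.

That loophole leads to the sliding LL \cite{OLT,EFKL,VC,MKL}. Its stability was tested against restricted sets of operators. The stable points found in Refs.\ \cite{VC,MKL} lie close to a transverse charge-density-wave instability, where one mode becomes soft; in Ref.\ \cite{MKL}, its stiffness is $10^{-5}$ of the average. For screened Coulomb interactions, no stable point was found \cite{F}. Stability against all orders was achieved in Ref.\ \cite{PMN} for wires with 23 specially coupled channels and for arrays of such wires. Two channels suffice up to any fixed finite order \cite{MN}. These works leave open how strong the forward scattering must be. The present paper answers this question. Its results are the criterion (\ref{main}), the sharp thresholds (\ref{window}) and (\ref{contrast}), the dependence (\ref{range}) on the interaction range, and two statements on a finite number of chains.

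Consider a planar array of identical chains, labeled by $j\in\mathbb Z$, at incommensurate filling. The right and left movers are $\psi_{R,j}\propto e^{i(\theta_j+\phi_j)}$ and $\psi_{L,j}\propto e^{i(\theta_j-\phi_j)}$. With forward scattering invariant under time reversal, the Hamiltonian is
\begin{equation}
H_0=\frac1{2\pi}\int dx\sum_{i,j}\left(W_{i-j}\,\partial_x\theta_i\,\partial_x\theta_j+U_{i-j}\,\partial_x\phi_i\,\partial_x\phi_j\right).
\label{H}
\end{equation}
The Fourier transforms $U(q)$ and $W(q)$ are assumed even, continuous, and positive. The mode with transverse wave vector $q$ has the Luttinger parameter $\kappa(q)=\sqrt{W(q)/U(q)}$. For a pure density-density interaction, $W(q)=v_F$ and $U(q)=v_F/\kappa^2(q)$. Let $\av{\dots}$ denote the average over $q$, and put
\begin{equation}
K=\av{\kappa},\qquad \Kt=\av{1/\kappa},\qquad
\kappa_j=\av{\kappa\cos jq},\qquad \kt_j=\av{\kappa^{-1}\cos jq}.
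\end{equation}
Now $K\Kt\ge1$, with equality only for constant $\kappa$.

A general hopping process is the operator $\prod_j\psi_{R,j}^{r_j}\psi_{L,j}^{s_j}$. Here $r$ and $s$ are integer vectors of finite support, not both zero, and negative powers stand for creation operators. Conservation of charge and momentum requires $\sum r_j=\sum s_j=0$; such vectors will be called neutral. With $m=r-s$, $n=r+s$, and $m(q)=\sum m_je^{ijq}$, the scaling dimension is given by the standard formula \cite{VC,MKL}
\begin{equation}
\Delta(m,n)=\tfrac14\av{\kappa\,|m(q)|^2+\kappa^{-1}|n(q)|^2}.
\label{Delta}
\end{equation}
Let $\Delta_*$ be the infimum of (\ref{Delta}) over all these operators. The LL is called {\it stable} if $\Delta_*>2$. This is the usual RG criterion, imposed with no restriction on the order or the extent of a process. In particular, it covers every hopping that the RG can generate. The only marginal couplings left are those of forward scattering. If they change $\kappa(q)$ by at most a factor $1+\eta$ in either direction, the same is true of every dimension (\ref{Delta}). Thus a stable point belongs to an open set of stable points.

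The main result is expressed through the function
\begin{equation}
D(K,\Kt)=\min\left\{\tfrac12(K+\Kt),\;2\Kt,\;2K\right\}.
\end{equation}
{\it Every array has $\Delta_*\le D(K,\Kt)$. Conversely, let $f$ be any positive continuous $2\pi$-periodic function. There are finite-range density-density interactions with $\min f\le\kappa\le\max f$, for which the distribution of the values of $\kappa$ is arbitrarily close to that of $f$, and $\Delta_*$ is arbitrarily close to $D(\av f,\av{1/f})$.} Hence the conditions
\begin{equation}
K>1,\qquad \Kt>1,\qquad K+\Kt>4
\label{main}
\end{equation}
are necessary for stability, and they become sufficient once the modes are suitably arranged in $q$. Processes of higher order impose no further condition.

The first half of the statement follows from the processes involving two chains a distance $j$ apart \cite{VC}. Let $d$ be the vector equal to $1$ on one chain and $-1$ on the other. SEH, EEPH, and EHPH correspond to $(m,n)=(\pm d,d)$, $(0,2d)$, and $(2d,0)$, so that
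\begin{equation}
\Delta_{\rm SEH}=\tfrac12(K+\Kt-\kappa_j-\kt_j),\qquad
\Delta_{\rm EEPH}=2(\Kt-\kt_j),\qquad
\Delta_{\rm EHPH}=2(K-\kappa_j).
\label{three}
\end{equation}
Since $\kappa_j,\kt_j\to0$ as $j\to\infty$, we get $\Delta_*\le D$.

The converse rests on the following estimate. If $\Lambda^{-1}\le\kappa\le\Lambda$ and $|\kappa_j|,|\kt_j|\le\delta$ for all $j\ne0$, then
\begin{equation}
\Delta_*\ge D(K,\Kt)-4\Lambda^4\delta .
\label{lemma}
\end{equation}
To prove it, write $\|m\|^2=\sum m_j^2$. An operator with $\|m\|^2+\|n\|^2\ge4\Lambda^2$ has
\[
\Delta\ge(\|m\|^2+\|n\|^2)/4\Lambda\ge\Lambda\ge D.
\]
For the remaining operators, use $\sum|m_j|\le\|m\|^2$, which holds because the $m_j$ are integers. Separating the diagonal terms in $\av{\kappa|m(q)|^2}=\sum\kappa_{i-j}m_im_j$, and likewise for $n$, gives
\begin{equation}
\left|\Delta-\tfrac14\left(K\|m\|^2+\Kt\|n\|^2\right)\right|
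\le\tfrac14\delta\left(\|m\|^4+\|n\|^4\right)\le4\Lambda^4\delta .
\label{flat}
\end{equation}
A nonzero neutral vector has squared norm at least 2. If $m$ and $n$ are both nonzero, the diagonal form in (\ref{flat}) is therefore at least $(K+\Kt)/2$. If $n=0$, then $m=2r$, and the form is at least $2K$. If $m=0$, it is at least $2\Kt$. This proves (\ref{lemma}).

It remains to make $\delta$ small without changing the distribution of $\kappa$. Take
\begin{equation}
\kappa(q)=f(M\cos q),\qquad M\to\infty .
\label{chirp}
\end{equation}
For a trigonometric polynomial $F(y)=\sum F_ke^{iky}$,
\begin{equation}
\av{F(M\cos q)\,e^{-ijq}}=F_0\,\delta_{j0}+\sum_{k\ne0}F_k\,i^j{\cal J}_j(kM).
\label{bessel}
\end{equation}
The Bessel functions obey $|{\cal J}_j(x)|\le|x|^{-1/3}$ for every integer $j$ \cite{L}. Thus the l.h.s.\ of (\ref{bessel}) tends to $F_0\delta_{j0}$ uniformly in $j$. By uniform approximation, the same holds for every continuous periodic $F$. The choices $F=f$ and $F=1/f$ give $K\to\av f$, $\Kt\to\av{1/f}$, and $\delta\to0$. Taking for $F$ an arbitrary continuous function of $f$ shows that the distributions converge. Finally, at fixed $M$, replace $U=v_F/\kappa^2$ by a Fej\'er mean of high order. This makes the range finite, keeps $\kappa$ between $\min f$ and $\max f$, and changes it uniformly by as little as desired. Together with (\ref{lemma}), this completes the proof.

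The resulting phase diagram is shown in Fig.\ 1. For $\delta\to0$, the SEH amplitude $t$, the EEPH amplitude $J$, and the EHPH amplitude $\tilde J$ obey
\begin{equation}
\frac{dt}{dl}=\Big(2-\frac{K+\Kt}2\Big)t,\qquad
\frac{dJ}{dl}=2(1-\Kt)J+O(t^2),\qquad
\frac{d\tilde J}{dl}=2(1-K)\tilde J+O(t^2).
\end{equation}
These have the form found in Ref.\ \cite{Y}, but $K$ and $\Kt$ are now independent. Comparing the growth exponents of $t^2$, $J$, and $\tilde J$, as is done there, divides the unstable part of the plane into three regions. SEH leads if $|K-\Kt|<2$ and $K+\Kt<4$. EEPH leads if $K-\Kt>2$ and $\Kt<1$, and EHPH leads in the mirror region. On the hyperbola $K\Kt=1$, the line $K-\Kt=2$ gives the known boundary $K=1+\sqrt2$ \cite{Y,BY}. The LL region (\ref{main}) lies off the hyperbola and has corners at $(3,1)$ and $(1,3)$.

The criterion fixes the interaction strength required. Suppose that $a\le\kappa\le b$, and write
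\begin{equation}
\kappa+\frac{ab}\kappa=a+b-G,\qquad G=\frac{(\kappa-a)(b-\kappa)}\kappa\ge0 .
\label{G}
\end{equation}
Averaging gives $K+ab\Kt\le a+b$. On the open region (\ref{main}), the infimum of $K+ab\Kt$ is its smaller value at the two corners, $\min(3+ab,1+3ab)$. So stability requires $a+b$ to exceed this value, that is,
\begin{equation}
(b-1)(1-a)>2\min(1,ab).
\label{window}
\end{equation}
Conversely, if (\ref{window}) holds, then $a<1<b$, and the line $K+ab\Kt=a+b$ meets the region (\ref{main}). A common point has $a<K<b$. It is therefore realized by a distribution concentrated on the two values $a$ and $b$, which is a limit of distributions of continuous $f$. Thus {\it a stable array with $a\le\kappa\le b$ exists if and only if (\ref{window}) holds.} For $a=1/b$, this reads $b>2+\sqrt3$. The interval in which SEH is relevant for two chains is exactly the largest symmetric window that excludes a stable array.

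Next, optimize over the position of the window at a fixed contrast $\rho=b/a$. We have
\begin{equation}
K\Kt-3=(K-1)(\Kt-1)+(K+\Kt-4),
\label{id}
\end{equation}
and both terms on the right are positive under (\ref{main}). Hence, as in the Kantorovich inequality \cite{Ka},
\begin{equation}
2\sqrt{3ab}<2\sqrt{abK\Kt}\le K+ab\Kt=a+b-\av G\le a+b .
\label{chain}
\end{equation}
This gives $\rho^{1/2}+\rho^{-1/2}>2\sqrt3$, or
\begin{equation}
\rho>\rho_c=5+2\sqrt6\approx9.90 .
\label{contrast}
\end{equation}
The bound is sharp. Equal weights on $a=\sqrt{3/\rho}$ and $b=\sqrt{3\rho}$ give
\begin{equation}
K=3\lambda,\qquad \Kt=\lambda,\qquad D=2\lambda,\qquad
\lambda=(\rho^{1/2}+\rho^{-1/2})/2\sqrt3,
\label{opt}
\end{equation}
and $\lambda>1$ for every $\rho>\rho_c$. For a density-density interaction, the mode velocities $v_F/\kappa$ then need to differ only by a factor of about ten.

The same proof covers three further cases. First, for chains packed in three dimensions, Eqs.\ (\ref{three}) and (\ref{lemma}) are unchanged, and (\ref{chirp}) can be used with one component of $q$. Second, if momentum is not conserved, $r$ and $s$ need not be separately neutral. The squared norms $\|m\|^2$ and $\|n\|^2$ are still even, and the only change in $D$ is that $2K$ is replaced by $K$, the dimension of backscattering on one chain. The choice (\ref{opt}) still has $D=2\lambda$, so umklapp terms do not raise $\rho_c$. Third, if pairs may also be exchanged with an external superconductor, as in Ref.\ \cite{PMN}, then $D=\min(K,\Kt)$. Stability now requires $K\Kt>4$. Eq.\ (\ref{chain}) with 4 in place of 3 gives $\rho>7+4\sqrt3$, and equal weights with $ab=1$ show that this is sharp.

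Approaching $\rho_c$ requires an interaction of long range. Return to the planar array with both conservation laws. Let $\rho_R$ be the infimum of $\max\kappa/\min\kappa$ over stable arrays with $W(q)=v_F$ and $U_j=0$ for $|j|>R$. {\it There are constants $c_1,c_2>0$ such that, for all large $R$,}
\begin{equation}
c_1R^{-1/3}\le\rho_R-\rho_c\le c_2R^{-1/3}.
\label{range}
\end{equation}
In the proof, all constants implied by $O(\dots)$ are absolute.

For the upper bound, choose a prime $p\equiv1\pmod4$ between $R^{2/3}$ and $2R^{2/3}$; one exists for large $R$. The Legendre symbol $\chi(k)$ modulo $p$ is even in $k$. Let $S(q)=\chi(k)$ on the arc of length $2\pi/p$ centered at $2\pi k/p$, except that $S=1$ on the arc $k=0$. The Gauss sums $\sum_k\chi(k)e^{2\pi ijk/p}$ have modulus at most $\sqrt p$. So every Fourier coefficient of $S$, including its mean, has modulus at most $2/\sqrt p$. Take $a$ and $b$ as in (\ref{opt}) with $\rho=\rho_c+\varepsilon$, $0<\varepsilon\le1$. Let $\kappa^{(0)}=b$ where $S=1$, and $\kappa^{(0)}=a$ elsewhere.

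Define $\kappa^{-2}$ as the convolution of $(\kappa^{(0)})^{-2}$ with the Jackson kernel of degree at most $R$. This kernel is even and nonnegative, and it has unit mass and first absolute moment $O(1/R)$ \cite{DL}. Thus $a\le\kappa\le b$, and the interaction has range at most $R$. Since $\kappa^{(0)}$ has at most $p$ jumps,
\[
\av{|\kappa^{\pm1}-(\kappa^{(0)})^{\pm1}|}=O(p/R).
\]
Consequently, $K-3\lambda$, $\Kt-\lambda$, and $\delta$ are all $O(p^{-1/2}+p/R)=O(R^{-1/3})$. By (\ref{lemma}), $\Delta_*\ge2\lambda-O(R^{-1/3})$. As $\lambda-1$ is at least a constant times $\varepsilon$, the array is stable for $\varepsilon=c_2R^{-1/3}$ with $c_2$ large enough.

For the lower bound, take a stable array of range $R$ with $a=\min\kappa$, $b=\max\kappa$, and $b/a=\rho_c+\varepsilon$. It suffices to consider $\varepsilon$ below a small absolute constant. Since $a<1<b$, both $a$ and $b$ lie between $1/11$ and $11$. The two ends of (\ref{chain}) differ by $O(\varepsilon)$, so
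\begin{equation}
\av G=O(\varepsilon),\qquad K\Kt-3=O(\varepsilon),\qquad
\big(\sqrt K-\sqrt{ab\Kt}\,\big)^2=O(\varepsilon).
\label{tight}
\end{equation}
By (\ref{id}), the point $(K,\Kt)$ is within $O(\varepsilon)$ of $(3,1)$ or of $(1,3)$. The product $ab$ is then close to $3$ or to $1/3$, respectively.

Consider the first case, and let $j\ne0$. By (\ref{three}), the irrelevance of EEPH and SEH means that
\[
\kt_j<\Kt-1=O(\varepsilon),\qquad \kappa_j+\kt_j<K+\Kt-4=O(\varepsilon).
\]
Eq.\ (\ref{G}) gives $|\kappa_j+ab\,\kt_j|\le\av G=O(\varepsilon)$. The second inequality therefore bounds $-(ab-1)\kt_j$ from above by $O(\varepsilon)$, while the first bounds $\kt_j$ itself. It follows that
\begin{equation}
|\kt_j|=O(\varepsilon),\qquad|\kappa_j|=O(\varepsilon)\qquad\text{for all } j\ne0 .
\label{small}
\end{equation}
In the second case, the same argument applied to $1/\kappa$, with EHPH in place of EEPH, again gives (\ref{small}).

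The finite range enters as follows. Let $T(q)$ be the linear function of $\kappa^{-2}(q)$ whose values fill $[-1,1]$. It is a trigonometric polynomial of degree at most $R$, and $0\le1-T^2=O(G)$. Bernstein's inequality bounds the norm of the derivative of a trigonometric polynomial by the degree times the norm of the polynomial, both in $L^\infty$ and in $L^1$ \cite{DL}. Applied to $T$ and to $1-T^2$, it gives $|T'|\le R$ and $\av{|TT'|}\le R\av{1-T^2}$. Using $1\le|T|+(1-T^2)$, we find
\[
\av{|T'|}\le2R\av{1-T^2}=O(R\varepsilon).
\]
Hence $V=\av{|\kappa'|}=O(R\varepsilon)$. For $h>0$, Parseval's identity gives
\[
\sum_j4\kappa_j^2\sin^2(jh/2)=\av{|\kappa(q+h)-\kappa(q)|^2}\le(b-a)hV .
\]
Average this over $0<h<2/L$. The mean of $4\sin^2(jh/2)$ is at least 1 for $|j|\ge L$, so $\sum_{|j|\ge L}\kappa_j^2\le(b-a)V/L$. Estimating the other terms by (\ref{small}) and choosing $L=\sqrt{R/\varepsilon}$, we obtain
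\begin{equation}
\av{(\kappa-K)^2}=\sum_{j\ne0}\kappa_j^2=O(L\varepsilon^2+R\varepsilon/L)=O\big(\sqrt{R\varepsilon^3}\,\big).
\end{equation}
On the other hand,
\[
\av{(\kappa-K)^2}\ge a\av{(\kappa-K)^2/\kappa}=aK(K\Kt-1)>2/11 .
\]
Thus $R\varepsilon^3$ is bounded below, and (\ref{range}) is proved.

Let us turn to a finite number $N$ of chains. Then $U$ and $W$ are positive definite matrices, $\kappa$ is the unique positive definite solution of $\kappa U\kappa=W$ \cite{F}, and
\[
\Delta=\tfrac14\left(m\cdot\kappa m+n\cdot\kappa^{-1}n\right).
\]
Call the chains equivalent if any one of them can be mapped to any other by a permutation that preserves $U$ and $W$. A ring is an example. {\it For $2\le N\le9$ equivalent chains, some hopping is relevant whatever the forward scattering.}

Indeed, by symmetry the uniform vector is an eigenvector of $\kappa$, so the subspace $\sum_jv_j=0$ is invariant. On pairs $(r,s)$ from this subspace, the quadratic form $2\Delta$ has determinant 1. This is because $(r,s)\mapsto(m,n)/\sqrt2$ is orthogonal and the determinants of $\kappa$ and $\kappa^{-1}$ cancel. The neutral integer vectors form the lattice $A_{N-1}$, whose cell has volume $\sqrt N$. In the metric $2\Delta$, the allowed operators thus form a lattice of dimension $2N-2$ and cell volume $N$. If $\Delta_*\ge2$, unit balls centered at its points do not overlap, and there are $1/N$ of them per unit volume. In dimensions $2,4,\dots,16$, the number of such balls per unit volume is at most \cite{CE}
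\[
0.289,\quad0.132,\quad0.081,\quad0.063,\quad0.059,\quad0.063,\quad0.078,\quad0.108 .
\]
These numbers are smaller than $1/2,1/3,\dots,1/9$, respectively, so $\Delta_*<2$.

For any $N$, if the eigenvalues of $\kappa$ lie in $[1/b,b]$, then $\Delta_{\rm SEH}\le(b+1/b)/2$. Stability again requires $b>2+\sqrt3$, and this threshold is reached exactly by a finite ring. Let $N\equiv1\pmod4$ be prime, and let $C_{ij}=\chi(i-j)$ be the Paley matrix \cite{P}, with $\chi$ now taken modulo $N$. It is symmetric, annihilates the uniform vector, and satisfies $C^2=N$ on neutral vectors. Put
\begin{equation}
\kappa=\exp(\beta C/\sqrt N).
\label{paley}
\end{equation}
Half of the nonuniform modes have the Luttinger parameter $b=e^\beta$, and the other half have $1/b$. {\it For $N=29$ and for every such prime $N\ge41$, there is a $b_N>2+\sqrt3$ such that}
\begin{equation}
\Delta_*=\tfrac12(b+1/b)\qquad\text{for }1\le b\le b_N .
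\label{ring}
\end{equation}
The ring therefore becomes stable precisely when $b$ passes $2+\sqrt3$.

To prove (\ref{ring}), put $A=\|r\|^2$, $B=\|s\|^2$, and $w=r\cdot Cs$. The numbers $A$ and $B$ are even, $w$ is an integer, and
\begin{equation}
\frac{\Delta}{\cosh\beta}=\frac{A+B}2-\frac{w\tanh\beta}{\sqrt N}.
\label{ratio}
\end{equation}
This ratio equals 1 for SEH, where $A+B=2$. It exceeds 1 for all other operators with $AB=0$. At $b=2+\sqrt3$, we have $\tanh\beta=\sqrt3/2$, and the ratio exceeds 1 for $A,B\ge2$ provided that
\begin{equation}
|w|<(A+B-2)\sqrt{N/3}.
\label{need}
\end{equation}
Two bounds are available: $|w|\le\sqrt{NAB}$ by the Cauchy--Schwarz inequality, and $|w|\le AB$ by integrality. The first gives (\ref{need}) for $A+B\ge16$. For $A+B=14$, it gives $|w|\le\sqrt{48N}=12\sqrt{N/3}$, and equality is impossible because this number is irrational. For $A+B=4,6,8,10,12$, the second bound shows that $|w|/(A+B-2)$ is at most $2$, $2$, $8/3$, $3$, $18/5$, respectively. All these numbers are below $\sqrt{N/3}$ if $N\ge41$.

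For $N=29$, only $A+B=12$ remains, and (\ref{need}) requires $|w|\le31$. The first bound gives this except when $A=B=6$ and $|w|=32$. Changing the sign of $s$ if necessary, suppose that $w=32$. The neutral integer vectors $u=Cr-5s$ and $v=Cs-5r$ both have squared norm $174-320+150=4$. Each therefore has exactly four nonzero entries, all equal to $\pm1$. The entries of $Cu=4r-5v$ have modulus at most 4, which forces $r_iv_i\ge1$ wherever $v_i\ne0$. Hence $r\cdot v\ge4$. But $r\cdot v=w-5A=2$, a contradiction.

Thus (\ref{need}) holds in all cases, and the ratio (\ref{ratio}) is at least 1 for every $b\le2+\sqrt3$. The ratio is also at least $(A+B)(1-\tanh\beta)/2$, so only finitely many operators can compete with SEH near the threshold. The strict inequalities therefore persist slightly beyond it, which proves (\ref{ring}).

The ring can be realized with a purely repulsive density-density interaction. Start from $W=v_F$ and $U=v_F\kappa^{-2}$, and add the same large constant to every entry of $U$. All couplings become positive. Only the uniform mode is changed, and it enters no allowed operator.

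The inequalities for the three two-chain processes at a given distance appear in Ref.\ \cite{VC}. A necessary condition of the form $K\Kt>3$, for hopping between adjacent chains, appears in Ref.\ \cite{F}. The new points are that (\ref{main}) suffices to all orders and that the thresholds following from it are attained. The use of sphere-packing bounds for LL stability is taken from Ref.\ \cite{MN}. So is the idea of combining equal $|\ln\kappa|$ in all modes with a rotation between right and left movers; there it yields stability to a finite order, while the choice (\ref{paley}) covers all orders. The conclusion of Ref.\ \cite{Y} extends to nine equivalent chains and to every window that violates (\ref{window}). The closeness to a soft mode found in Refs.\ \cite{VC,MKL} is not required once longer-range interactions are allowed.

All these statements concern scaling dimensions at the fixed point (\ref{H}); no nonperturbative construction of the ground state is claimed. The interactions used here are specially designed, so there is no conflict with the instability found for Coulomb forces \cite{F}. The least number of equivalent chains that admits a stable LL lies between 10 and 29, and its exact value remains open.

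\begin{center}
\setlength{\unitlength}{1.5cm}
\begin{picture}(5.8,5.8)(-0.3,-0.3)
\put(0,0){\vector(1,0){5.2}}\put(0,0){\vector(0,1){5.2}}
\put(5.25,-0.08){$K$}\put(-0.1,5.28){$\Kt$}
\put(0.95,-0.28){1}\put(2.95,-0.28){3}
\put(-0.25,0.93){1}\put(-0.25,2.93){3}
\qbezier(0.2,5)(0.270,3.257)(0.414,2.414)
\qbezier(0.414,2.414)(0.586,1.414)(1,1)
\qbezier(1,1)(1.414,0.586)(2.414,0.414)
\qbezier(2.414,0.414)(3.257,0.270)(5,0.2)
\put(2.414,0.414){\line(1,1){0.586}}
\put(0.414,2.414){\line(1,1){0.586}}
\thicklines
\put(1,3){\line(1,-1){2}}\put(1,3){\line(0,1){2}}\put(3,1){\line(1,0){2}}
\put(3,1){\circle*{0.09}}\put(1,3){\circle*{0.09}}
\put(3,3){LL}\put(1.2,1.4){\small SEH}
\put(3.7,0.55){\small EEPH}\put(0.31,4){\footnotesize EHPH}
\end{picture}
\end{center}

\begin{center} FIGURE CAPTIONS \end{center}

Fig.\ 1. Phase diagram in the plane of $K=\av\kappa$ and $\Kt=\av{1/\kappa}$ for $\delta\to0$. The curve $K\Kt=1$ bounds the accessible domain and carries the two-chain diagram of Ref.\ \cite{Y}. The thick line is the boundary of the region (\ref{main}), outside which no array is stable. The dots mark the two points at which the contrast reaches its limiting value $5+2\sqrt6$.

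\end{document}
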